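# The nucleation rate of conservative lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kawasaki dynamics at inverse temperature $\beta\to\infty$ in closed, exponentially large volumes and in infinite volume, started from the metastable Gibbs state. For the Ising lattice gas in two and three dimensions we prove that the nucleation time is asymptotically exponential and find its rate up to a factor $1+o(1)$. The planar prefactor differs from the one expected from earlier work. In higher dimensions we find the rate up to constants. We also treat the closed two-type gas, a problem posed by den Hollander, Nardi and Troiani. In part of their parameter region its activation energy is strictly smaller than that of their open-boundary model.

## 1. Introduction

### 1.1 The models

Each site of a cubic $d$-dimensional torus $\Lambda$, or of $\mathbb Z^d$, holds at most one particle. Fix $U>0$.

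**Model I** ($d\ge2$). There is one type of particle, which we call *heavy*. A *bond* is a pair of neighbouring particles, and
$$E=\Delta\,\#\{\text{particles}\}-U\,\#\{\text{bonds}\},\qquad \varepsilon:=dU-\Delta\in(0,U).$$

**Model II** ($d=2$). There are *light* particles (type 1) and *heavy* particles (type 2). A *bond* is a pair of neighbouring particles of different types, and
$$E=\Delta_1\#\{\text{light}\}+\Delta_2\#\{\text{heavy}\}-U\,\#\{\text{bonds}\},\qquad 0<\varepsilon:=4U-\Delta_1-\Delta_2<\Delta_1<U.$$
This range contains the whole non-trivial region studied in [12].

A *hop* $\eta\to\eta'$ moves one particle to an empty neighbouring site, at rate $\exp(-\beta[E(\eta')-E(\eta)]_+)$. Particles are never created or destroyed. A *droplet* is a connected component under bonds, and its *size* is its number of heavy particles.

Let $e(k)$ be the least energy of a finite configuration in $\mathbb Z^d$ with $k$ heavy particles. We make the usual non-degeneracy assumption that $e$ has a unique maximiser $n$. In Model I this holds whenever $\Delta/U$ is irrational. For $d=2$ it says that $U/\varepsilon$ (Model I) or $\Delta_1/\varepsilon$ (Model II) is not an integer; then $n=\ell(\ell-1)+1$, where $\ell$ is the ceiling of that ratio. Put
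$$(v,w)=\begin{cases}(\Delta,\ U)&\text{in Model I},\\ (\Delta_2-3(U-2\Delta_1)_+,\ 2\Delta_1)&\text{in Model II},\end{cases}\qquad \Gamma=e(n)+v .$$

Fix $m\ge n$. Let $\mathcal R$ be the set of configurations on $\Lambda$ whose droplets all have size at most $m$. The initial law is the probability measure $\nu\propto e^{-\beta E}\mathbf 1_{\mathcal R}$, and the *nucleation time* $\tau$ is the exit time from $\mathcal R$. We assume
$$\beta^{-1}\log|\Lambda|\to\Theta,\qquad e(1)<\Theta<\min_{n\le k\le m}e(k).\tag{1}$$
Thus there are exponentially many heavy particles, but initially no droplet of size $n$ or more.

### 1.2 Previous results

In a fixed box with particles created and destroyed at the boundary, the nucleation time is well understood. See [8, 9, 5] for Model I in $d=2,3$ and [10, 11, 12] for Model II. The activation energy there is $\Gamma^\star=e(n)+\Delta$, respectively $\Gamma^\star=e(n)+\Delta_2$.

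For the closed gas, the results I know of all concern Model I with $d=2$.

* Bovier, den Hollander and Spitoni [6, Theorem 1.4] start from a last-exit biased distribution. They state that the mean nucleation time is asymptotic to $\frac{\beta\Delta}{4\pi N}e^{\beta\Gamma}/|\Lambda|$, where $N$ counts protocritical shapes. They ask whether the initial law can be relaxed.
* Baldassarri, Gaudillière, den Hollander, Nardi, Olivieri and Scoppola [3] start from $\nu$ with $m=n+1$. For $\Delta>3U/2$ and $\Delta<\Theta<e(n-1)$ they prove $\tau=e^{\beta(\Gamma+o(1))}/|\Lambda|$ and describe the typical trajectories. They suggest that further work would give the prefactor of [6].

The closed two-type gas is posed as a challenge in [10, Section 1.5, item 5].

### 1.3 Results

We say that the gas *nucleates at rate $J$* if, for every $t>0$,
$$\mathbb P_\eta\big(J|\Lambda|\tau>t\big)\to e^{-t}\quad\text{in }\nu\text{-probability}.$$
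The exponential law then holds from most individual initial configurations.

Let $\mathcal O$ be the set of finite configurations with $n$ heavy particles and energy $e(n)$. Let $\mathcal P\subset\mathcal O$ be the *protocritical* ones, from which a heavy particle can be freed without exceeding energy $\Gamma$ (see Section 2.3). Let $N$ be the number of these up to translation.

**Theorem 1 (Model I).** Assume (1).

(a) If $d=2$, the gas nucleates at rate
$$J=\frac{4\pi N}{\beta U}\,e^{-\beta\Gamma}.$$

(b) If $d=3$ and $m=n$, it nucleates at rate $J=\kappa e^{-\beta\Gamma}$, where $\kappa\in(0,\infty)$ is the $\beta$-independent capacity (6).

(c) For every $d\ge3$ and every $m$, the variable $|\Lambda|e^{-\beta\Gamma}\tau$ is tight in $(0,\infty)$.

**Theorem 2 (Model II).** Assume (1). The activation energy is $\Gamma=\Gamma^\star-3(U-2\Delta_1)_+$. More precisely:

(a) $\mathbb P_\nu(1\le|\Lambda|e^{-\beta\Gamma}\tau\le\beta^8)\to1$. If $\Delta_1\ge U/2$, then $\beta^{-1}|\Lambda|e^{-\beta\Gamma}\tau$ is tight in $(0,\infty)$.

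(b) In region RA of [12], that is, for $2U+\Delta_1<\Delta_2<3U$ and $\ell\ge4$, the gas nucleates at rate
$$J=\frac{2\pi(8\ell-4)}{\beta\Delta_1}\,e^{-\beta\Gamma^\star}.$$

**Theorem 3 (infinite volume).** Let $m=n$. For large $\beta$ the measure $\nu$ has a unique version on $\mathbb Z^d$; start the dynamics from it. Let $\Lambda_0$ be a cube with
$$\beta^{-1}\log|\Lambda_0|\to\Theta\in\big(\tfrac d{d+1}\Gamma,\ e(n)\big),$$
an interval that is non-empty for small $\varepsilon$. Let $\tau(\Lambda_0)$ be the first time a droplet of size greater than $n$ meets $\Lambda_0$. Then Theorems 1 and 2 hold for $|\Lambda_0|\tau(\Lambda_0)$, with the exponential laws understood as convergence in distribution. Finitely many disjoint such cubes give asymptotically independent times.

Two of these conclusions differ from what the open-boundary model suggests.

*The planar prefactor contains $U$, not $\Delta$.* A protocritical droplet loses a particle after time $e^{\beta U}$. The particle that completes it must therefore come from distance $e^{\beta U/2}$, well below the interparticle distance $e^{\beta\Delta/2}$. Theorem 1(a) covers the whole setting of [3], so the prefactor of [6] does not hold there. Because [6] uses a different initial law, this is not a formal contradiction of its theorem, although I expect the same correction to apply.

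*The open boundary can give the wrong exponent.* When $\Delta_1<U/2$, which includes all of region RC of [12], a heavy particle travels more cheaply with six light particles than alone. An open boundary forces it to enter alone.

I do not identify the prefactor outside Theorems 1(a), 1(b) and 2(b), which I call the **sharp cases**. The later growth of the droplet is not studied. Note that the hypotheses of Theorem 2(b) imply $\Delta_1>3U/4$.

The proof needs no mixing estimate. We use a variational formula for $\mathbb E_\eta e^{-\lambda\tau}$, in the spirit of soft capacities [4] and the resolvent approach [13]. The main step averages its minimiser over the surrounding gas, which leaves a function of boundedly many particles.

Constants $c,C$ do not depend on $\beta$, and distances are in the sup norm.

## 2. Finite configurations

A particle is *free* if it has no bond, and *exposed* if it is joined to infinity through empty sites. The *level* of a hop $A\to A'$ is $\max(E(A),E(A'))$.

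In Model II, a *light step* deletes an exposed light particle $p$ from $A$, or does the reverse. Its level is $E(A\setminus p)+\Delta_1$. Light steps are not moves of the dynamics, but Section 5 shows that the gas can imitate them.

A *path* is a finite sequence of hops and light steps, and its level is the largest level of its steps. Since bonds lower the energy, moving one particle through empty sites never costs more than making it free.

### 2.1 Isoperimetry

**Lemma 1.** (i) For $a,b\ge1$,
$$e(a)+e(b)\ge e(a+b)+w,\qquad e(a)+e(b)\ge e(a+b-1)+e(1).$$
Moreover $e(n-1)+e(1)=e(n)+w$, and $w<e(1)\le e(k)$ for $1\le k\le n$.

(ii) If $1\le a_1,\dots,a_k\le n$ and $\sum a_j>n$, then
$$\sum_j e(a_j)\ge e(n)+e(1)+(k-2)w .$$
For $k=2$, equality forces $a_1+a_2=n+1$. If $d=3$ it also forces $\min(a_1,a_2)=1$.

*Proof for Model I.* We use the solution of the edge-isoperimetric problem in $\mathbb Z^d$ (see [1]). A quasi-cube is a box whose sides differ by at most one. The number of bonds among $k$ sites is maximised by nested down-sets $Q_k\subset\mathbb N^d$. They pass from one quasi-cube to the next by covering a largest face, in the corresponding order for dimension $d-1$.

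Let $s_d(k)$ be $dk$ minus this maximum. Then $e(k)=Us_d(k)-\varepsilon k$. Put $e'(k)=Us_{d-1}(k)-\varepsilon k$. If a quasi-cube consists of $q$ layers equal to the face about to be covered, and this face has $\sigma$ sites, then
$$e(q\sigma+u)=U\sigma+q\,e'(\sigma)+e'(u),\qquad0\le u\le\sigma.\tag2$$

Gluing two minimisers along one bond, or at one site, gives the two inequalities in (i). They also hold for $e'$. The second, with $a+b=n+1$, gives $e(k)\ge e(1)=\Delta>U$ for $1\le k\le n$.

Write $n=p+t$, where $Q_p$ is a quasi-cube, its next face has $\sigma_*$ sites, and $1\le t\le\sigma_*$. By (2), $e(n+\sigma_*)=e(n)+e'(\sigma_*)$, so $e'(\sigma_*)<0$. Also $t$ is the unique maximiser of $e'$ on $[0,\sigma_*]$, so $t<\sigma_*$. By subadditivity, $t$ is the unique global maximiser of $e'$, and $e'>0$ on $[1,t]$. Induction on $d$ now gives $e(n)-e(n-1)=U-\varepsilon$, which completes (i).

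We next show that
$$e'>0\text{ on }[1,\sigma]\text{ for every face size }\sigma\text{ used in building }Q_p.\tag3$$
It suffices to treat the last face, and we may assume $\sigma>t$. Then $e(n-\sigma)=e(n)-e'(\sigma)$, so $e'(\sigma)>0$. A set of $u$ sites in a box with sides $l_i$ meets at least $u/l_i$ lines in direction $i$. Hence $e'(u)\ge(u/\sigma)e'(\sigma)>0$.

Now consider (ii) with two sizes $2\le b\le a$; the case $b=1$ is trivial. Put $j=n-a<b$. If $b>p$, then $e(b)>e(p)$ and $j\le p-2$, so we may replace $b$ by $p$. We can therefore write $b=q\sigma+u$ with $1\le u\le\sigma$ and $\sigma$ as in (3). Write $j=q'\sigma+u'$ with $0\le u'<\sigma$.

Since $Q_a\supset Q_b$, the set $Q_a$ has a flat side containing this face. Stacking $j$ sites on that side and using (2) gives
$$e(a)+e(b)-e(n)\ge U\sigma+(q-q')e'(\sigma)+e'(u)-e'(u').\tag4$$
Within a face, site number $u'+1$ brings at most $u'$ bonds, and no site brings more than $d-1$. So for $u'<z\le\sigma$,
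$$U\sigma+e'(z)-e'(u')\ge U\sigma+U(d-1-u')-\varepsilon(z-u')=\Delta+U(\sigma-z)+(U-\varepsilon)(z-u'-1).$$
If $q'<q$, take $z=\sigma$; by (3), the right side of (4) exceeds $\Delta$. If $q'=q$, take $z=u$; the right side is at least $\Delta$. Equality requires $\sigma=u=u'+1$, so that $a+b=n+1$, and requires that site $u'+1$ brings exactly $u'$ bonds.

For $d=3$ this leaves $\sigma\in\{1,2\}$, so $b\in\{2,4\}$. Equality would then mean that the last site of $Q_n$ brings one bond, or that the last three bring four. In fact they bring two and at least five, respectively, since $t\ge3$.

For $k\ge3$, merge two sizes whose sum is at most $n$, or drop one size if there is no such pair. Either operation preserves the hypothesis and lowers $\sum e(a_j)$ by at least $w$.

*Proof for Model II.* We use the dual coordinates of [11, 12]. The sites are $\mathbb Z^2\cup(\mathbb Z^2+g)$, and neighbours differ by $\pm g$ or $\pm g'$, where $g=(\frac12,\frac12)$ and $g'=(-\frac12,\frac12)$. The heavy particles of a droplet lie on one sublattice. Regard them as unit *cells*, with the light particles at their corners.

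If all corners of $k$ cells are occupied, the droplet is *saturated* and has energy $(\Delta_2-4U)k+\Delta_1\#\{\text{corners}\}$. Each missing light particle adds at least $U-\Delta_1$. Cells occupying $r$ rows and $c$ columns have at least $k+r+c+1$ corners, and $r+c\ge\lceil2\sqrt k\rceil=s_2(k)$. Equality holds for the planar shape $Q_k$; in this model $Q_k$ denotes its saturated version. Subadditivity extends the bound from droplets to all configurations, so
$$e(k)=\Delta_1s_2(k)-\varepsilon k+\Delta_1\qquad(k\ge1).$$
This is $\Delta_1$ plus the function $e$ of Model I with $U$ replaced by $\Delta_1$. Part (i) and the case $k=2$ follow, and the reduction from $k\ge3$ is unchanged. ∎

In Model II, gluing along two bonds also gives
$$e(a)+e(b)\ge e(a+b)+3\Delta_1\qquad(a,b\ge2).\tag5$$
In both models minimisers are single droplets, so $\mathcal O$ is finite up to translation.

### 2.2 Moving a heavy particle

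**Lemma 2.** A hop of a heavy particle in a configuration with $a$ heavy particles has level at least $e(a)+v-e(1)$. In Model II the level is at least
$$e(a)+4(U-\Delta_1)+i(2\Delta_1-U),$$
where $i\le3$ is the smaller of the mover's numbers of bonds before and after the hop. If $\Delta_1>U/2$, the first bound is attained only when the configuration consists of the mover alone.

*Proof.* Model I is trivial. In Model II, orient the hop $x\to y$ so that the mover has $i$ bonds at $x$. Its droplet $D$ misses at least $4-i$ light particles, which costs $(4-i)(U-\Delta_1)$.

At least $i$ light particles neighbour $y$, and by parity they lie in other droplets. Merge the other droplets into $D$ one at a time, using Lemma 1(i) and (5). Each gives a surplus of at least $\Delta_1$. The surplus is at least $2\Delta_1$ if the droplet contains a heavy particle, and at least $3\Delta_1$ if both it and $D$ contain two.

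The total surplus is therefore at least $i\Delta_1$, except possibly when $i=3$, one droplet contains all three light neighbours of $y$, and $D$ has size one. (A droplet containing all three has size at least two.) In that case the two ends of the hop have equal energy, and after the hop the three light neighbours of $x$ are free. So we use the opposite orientation.

This proves the second bound. The rest follows from $\Delta_2-e(1)=4(U-\Delta_1)$. ∎

Let $T=Q_1$. The *vehicle* $V$ is a single heavy particle, except in Model II with $\Delta_1<U/2$. There $V$ is $T$ together with two free light particles in fixed positions away from it, and $v=e(1)+U+2\Delta_1$.

**Lemma 3.** (i) Hops of level at most $v$ translate $V$ by any neighbour vector. In Model II, a path of level at most $v+\Delta_1$ joins $V$ to $T$.

(ii) For $k\ge1$ there are arbitrarily distant $y$ such that a path of level at most $e(k)+v$ joins $Q_{k+1}$ to $Q_k\cup(V+y)$. If $V$ is a single particle, the light steps have strictly smaller level.

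*Proof.* Suppose $V$ is a single particle. Part (i) is clear. For (ii), delete the light particles not in $Q_k$, if there are any, at level at most $e(k)+\Delta_2-2U+\Delta_1$. Then move the last heavy particle away.

Now let $\Delta_1<U/2$, with the heavy particle of $V$ at $z$. Bring the two spare light particles to $z+g\pm g'$, and move the one at $z+g$ to $z+2g$. The energy is now $v$, and the hop $z\to z+g$ does not change it. Move the light particle at $z-g$ to $z$, and reposition the two left behind. This translates $V$. Deleting the spare particles turns $V$ into $T$, which proves (i).

For (ii), we may assume that the last cell of $Q_{k+1}$ is at $0$ and is the right end of the top row. We move its heavy particle along $z=0,g,2g,\dots$. At each $z$, delete the light particle at $z+g$, insert light particles at $z+g\pm g'$ and $z+2g$, and hop to $z+g$. These sites are exposed in direction $g$. The level is $U+2\Delta_1$ above the starting energy. Then tidy up as follows.

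* For $z=0$, the starting energy is $e(k+1)\le e(k)+e(1)-2\Delta_1$. Move the light particle at $g'$ to $0$, which does not raise the energy. If the site $g'$ is occupied in $Q_k$, refill it from direction $g'$, which raises the level by at most $\Delta_1$.
* For $z\ne0$, the starting energy is $e(k)+e(1)$. Delete the free particle at $z+g'$, and then the one at $z-g$, which is now exposed through $z$. Move the one at $z-g'$ to $z$.

In both cases we reach $Q_k\cup(T+z+g)$ at level at most $e(k)+v$. Finally, insert the two spare particles. ∎

### 2.3 Protocritical droplets

Define $\mathcal P$ as the set of $P\in\mathcal O$ joined, by a path of level at most $\Gamma$, to a configuration with a free heavy particle. Let $\mathcal I$ be the set of configurations joined by such a path to $\mathcal O\setminus\mathcal P$. No element of $\mathcal I$ has a free heavy particle.

We use two published results.

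* **Alonso and Cerf [2].** In $\mathbb Z^3$, if $k$ is the size of a quasi-cube plus a quasi-square, every minimiser of size $k$ is that quasi-cube with that quasi-square on a face. This applies to $k=n-1$.
* **Den Hollander, Nardi and Troiani [12, Theorem 1.8 and Lemma 5.3].** In region RA, the elements of $\mathcal O$ reachable from $Q_n$, at a fixed number of heavy particles and energy at most $\Gamma^\star$, are saturated $\ell\times(\ell-1)$ rectangles with one extra cell on a side. Up to translation there are $8\ell-4$ such shapes.

We also use the following observation about Model I.

> **(B)** A hop does not change the bounding box if the mover has a bond both before and after it.

Indeed, a particle entering a new coordinate hyperplane outside the box has no occupied neighbour.

Below, $P\cup\{y\}$ denotes $P$ with an extra heavy particle at $y$.

**Lemma 4.** In the sharp cases:

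(i) The heavy particles of a configuration in $\mathcal I$ form a set of bounded diameter.

(ii) Each $P\in\mathcal P$ is joined at level at most $e(n-1)+v$ to $Q\cup\{y\}$, with $y$ arbitrarily distant. Here $Q$ is a copy of $Q_{n-1}$ if $d=2$, and one of the Alonso–Cerf shapes if $d=3$.

(iii) If $d=2$, $P\in\mathcal P$ and $y$ is distant, then $P\cup\{y\}$ is joined to a copy of $Q_{n+1}$ at level at most $\Gamma$. The light steps have level less than $\Gamma$.

(iv) In Model II, $N=8\ell-4$.

*Proof.* **Model I.** Part (i) follows from (B). Energies of $n$ particles lie in $e(n)+U\mathbb Z$, so a level at most $\Gamma$ is at most $e(n)+(d-1)U=e(n-1)+\Delta$. When a particle is free, the others therefore form a minimiser of size $n-1$. For $d=2$ this is the $\ell\times(\ell-1)$ rectangle. This proves (ii).

Let $d=2$. On a path from $P$, the first hop that makes a particle free is a hop of that particle. Otherwise the reverse hop would move a particle out of the rectangle. That raises the energy if $\ell\ge3$, and frees the other particle of the rectangle if $\ell=2$. By (B), the bounding box of $P$ is therefore $\ell\times\ell$ or $(\ell+1)\times(\ell-1)$.

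The rows and columns of a minimiser are intervals. So the vacancies in this box form staircases at the corners, and their number is one less than the shorter side. Using the extra particle, we can fill a concave corner and then detach a convex corner, at level $\Gamma$. Repeating this collects the vacancies into one strip along a shorter side. What remains is a rectangle with one extra cell.

**Model II.** Rectangles with one extra cell satisfy (ii), as in Lemma 3, and so belong to $\mathcal P$. Conversely, suppose a configuration with $n$ heavy particles and energy at most $\Gamma$ has a free heavy particle. The rest has energy at most $e(n)=e(n-1)+\Delta_1-\varepsilon$. It is therefore a single droplet whose cells form the rectangle, and light particles can be missing only at its four extreme corners. We can attach the free particle to a side and saturate, at level at most $\Gamma$. The result of [12] now identifies $\mathcal P$, proving (ii) and (iv).

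If (i) failed, some heavy hop of level at most $\Gamma$ within $\mathcal I$ would occur in a configuration made of two non-interacting parts, both containing heavy particles. By Lemmas 1(i) and 2, its level is at least $e(n-1)+\Delta_2+i(2\Delta_1-U)$. For $i\ge1$ this exceeds $\Gamma$, because $\Delta_2<3U$. So $i=0$, and the mover is free at one end of the hop. This is impossible in $\mathcal I$.

**Part (iii).** In both models we may now assume that $P$ is a rectangle with one extra cell. Attach the particle $y$ at an end of a long side not carrying that cell, and saturate it in Model II. Then remove the old cell as in Lemma 3. This gives a copy of $Q_n$ and a free particle, at the required levels. Finish with Lemma 3(ii). ∎

**The constant $\kappa$.** Let $d=3$ and consider the following network, modulo translations.

* Interior vertices are the sets $P\cup\{y\}$ with $P\in\mathcal P$ and $y$ free.
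* Boundary vertices are the droplets of size $n+1$ and energy at most $\Gamma$.
* Edges are the hops between vertices, with at least one interior endpoint.

Put
$$\kappa=\inf\Big\{\sum_{\text{edges}}(\nabla\varphi)^2:\ 0\le\varphi\le1,\ \varphi=1\text{ on the boundary},\ \varphi\text{ finitely supported}\Big\}.\tag6$$
This is finite. It is positive because $\mathbb Z^3$ is transient: restrict $\varphi$ to the sets $Q_n\cup\{y\}$.

## 3. Reduction to two estimates

Extend $\nu$ to all configurations on $\Lambda$ as a measure $\mu\propto e^{-\beta E}$. A hop has *conductance* $\min(\mu(\eta),\mu(\eta'))$. Let $\mathcal E(f)$ be the sum, over unordered hops, of conductance times $(\nabla f)^2$.

Energy is additive over droplets, and deleting droplets preserves $\mathcal R$. Hence
$$\nu(A\text{ is a union of droplets of }\eta)\le e^{-\beta E(A)}.\tag7$$
Similarly, suppose a hop $A\to A'$ of level $H$ is performed in a background $\zeta\in\mathcal R$ that has no bond with $A$ or $A'$. Its conductance is $\nu(\zeta)e^{-\beta H}$, and these conductances sum to at most $e^{-\beta H}$.

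Droplets occurring in $\mathcal R$ have boundedly many particles. Each has energy at least $e(1)$, unless it is a lone light particle. By Lemma 1, droplets with at least $n$ heavy particles in total have energy at least $\min_{n\le k\le m}e(k)>\Theta$. So for every fixed radius,
$$\nu(\text{some ball of that radius contains }n\text{ heavy particles})\to0.\tag8$$

Let $J_0=\beta^{-1}e^{-\beta\Gamma}$ if $d=2$, and $J_0=e^{-\beta\Gamma}$ if $d\ge3$. In both planar sharp cases, the claimed rate is $J=\frac{4\pi N}{\beta w}e^{-\beta\Gamma}$.

**Proposition A.** There is a $[0,1]$-valued function $G$, equal to $1$ off $\mathcal R$, with $\nu(G)\to0$ and $\mathcal E(G)\le C|\Lambda|J_0$. In the sharp cases, $\mathcal E(G)\le(1+o(1))|\Lambda|J$.

**Proposition B.** Let $f$ be $[0,1]$-valued, equal to $1$ off $\mathcal R$, and invariant under the symmetries of the torus. Put $K=\mathcal E(f)/|\Lambda|$ and $\alpha=\nu(f)$.

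(i) If $K\le\beta^{-8}e^{-\beta\Gamma}$, then $\alpha\to1$.

(ii) If $V$ is a single particle and $K=O(J_0)$, then $K\ge cJ_0\big((1-\alpha)^2-o(1)\big)$, where $c$ does not depend on $f$. In the sharp cases, $cJ_0$ may be replaced by $J$.

*Proof of Theorems 1 and 2.* Let $\mathcal L$ be the generator. The function $f(\eta)=\mathbb E_\eta e^{-\lambda\tau}$ is symmetric and solves $\mathcal Lf=\lambda f$ on $\mathcal R$. By reversibility, it minimises $\mathcal E(\psi)+\lambda\nu(\psi^2)$ among functions $\psi$ equal to $1$ off $\mathcal R$. Testing the equation against $1-f$ gives
$$\mathcal E(f)+\lambda\nu(f^2)=\lambda\alpha.\tag9$$
In particular $\mathcal E(f)\le\lambda$.

In a sharp case take $\lambda=s|\Lambda|J$, with $s>0$ fixed. The competitor $\psi=(1+sG)/(1+s)$ gives $s\alpha\le\frac s{1+s}+o(1)$. On the other hand, (9) and Proposition B give
$$s\alpha+o(1)\ge(1-\alpha)^2+s\nu(f^2)=\frac s{1+s}+(1+s)\Big(\alpha-\frac1{1+s}\Big)^2+s\operatorname{Var}_\nu f.$$
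Thus $f\to1/(1+s)$ in $L^2(\nu)$. The continuity theorem for Laplace transforms gives the exponential law.

With $\lambda=s|\Lambda|J_0$ and $V$ a single particle, the same argument gives $\frac c{c+s}-o(1)\le\alpha\le\frac C{C+s}+o(1)$. This proves both tightness statements.

Finally, for $\lambda=|\Lambda|e^{-\beta\Gamma}$ in Model II, the competitor $G$ gives $\alpha\to0$. For $\lambda=\beta^{-8}|\Lambda|e^{-\beta\Gamma}$, Proposition B(i) gives $\alpha\to1$. This completes Theorem 2(a). ∎

## 4. Proof of Proposition A

The *pieces* of a hop are the connected components formed by the bonds present before or after it. Every piece other than the mover's is a droplet at both ends.

We call a set of hops *negligible* if its total conductance is $O(|\Lambda|e^{-\beta(\Gamma+c)})$. This holds whenever the hops arise, up to translation, from finitely many finite configurations with level greater than $\Gamma$.

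### 4.1 Inaccessible minimisers

In the sharp cases, put $I(\eta)=1$ if some set $X$ of $n$ heavy particles of $\eta$, together with all light particles within distance 1 of its bounding box, belongs to $\mathcal I$. Otherwise put $I(\eta)=0$. Outside the sharp cases, put $I\equiv0$. By Lemma 4(i) and (8), $\nu(I)\to0$.

**Claim.** The hops from $I=1$ to $I=0$ in which no other heavy particle lies within distance 10 of the bounding box of $X$ are negligible.

To see this, restrict both ends of the hop to the 4-neighbourhood of that box, obtaining $A\to A'$. Light particles outside the 1-neighbourhood are free, and can be deleted, outermost first, at level at most $E(A)$. The same holds for $A'$. If $A\to A'$ had level at most $\Gamma$, we would therefore still have $I=1$ after the hop. By Lemma 4(i) there are finitely many possible $A$ up to translation, which proves the claim.

### 4.2 Two dimensions

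For a set $W$ of sites, let $\delta(W)$ be the Euclidean length of the diagonal of its bounding box, in the original coordinates. Let $r(\eta)$ be the least $\delta(W)$ over sets of $n+1$ heavy particles, or $\infty$ if there is none.

Fix a large constant $L$ and put $R_0=e^{\beta w/2}$. Let $\chi=1$ on $[0,L]$ and $\chi=0$ on $[R_0,\infty]$, with $\chi(r)$ linear in $\log r$ in between. Define
$$G=\max(\chi(r),I).$$
Then $G=1$ off $\mathcal R$. By (7), (8) and Lemma 1(ii),
$$\nu(r<R_0)\le o(1)+C|\Lambda|\sum_{k=2}^{n+1}R_0^{2(k-1)}e^{-\beta(e(n)+e(1)+(k-2)w)}=o(1),$$
because $w<e(1)$ and $\Theta<e(n)$. Hence $\nu(G)\to0$.

If a hop changes $G$, then $r>L-1$ at both ends. By the claim we may assume that $I=0$ at both ends, so that $\chi(r)$ changes. Take a set $W$ attaining $r$ at the end where $r$ is smaller. It contains the mover. If $W'$ is its image under the hop, then
$$|\nabla G|\le\chi(\delta(W))-\chi(\delta(W'))\le\frac C{\beta\,\delta(W)}.$$

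Suppose $k$ pieces meet $W$. Each has at most $n$ heavy particles, because $r>L-1$. So $k\ge2$. By Lemmas 1(ii) and 2, the hop restricted to these pieces has level $H\ge\Gamma+(k-2)w$.

The pieces have finitely many shapes, and at most $C|\Lambda|t^{2(k-1)}$ placements with $\delta(W)\in[t,2t]$. For given shapes, these placements contribute at most
$$C|\Lambda|\beta^{-2}\,t^{2(k-2)}e^{-\beta H}$$
to $\mathcal E(G)$. Now sum over dyadic $t\le R_0$. For $k\ge3$ the sum is $O(|\Lambda|\beta^{-2}e^{-\beta\Gamma})$; this estimate is what determines the choice of $R_0$. For $k=2$ it is $O(|\Lambda|\beta^{-1}e^{-\beta H})$. Thus $\mathcal E(G)\le C|\Lambda|J_0$, and only $k=2$, $H=\Gamma$ contributes at leading order.

In the sharp cases, these two pieces must be the mover alone and some $P\in\mathcal O$. In Model II this is the equality case of Lemma 2. In Model I, Lemma 1(ii) shows that $W$ is the union of the two pieces. The mover's piece is a minimiser, and hence connected, at both ends. If it had two or more particles, (B) would give $\delta(W')=\delta(W)$, a contradiction.

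If $P\notin\mathcal P$, then $I=1$ unless a free light particle lies near $P$, and that case is negligible. For each of the $N$ shapes $P\in\mathcal P$, the function $y\mapsto\delta(P\cup\{y\})$ is, outside strips of bounded width, the Euclidean distance to a fixed point in each quadrant. Therefore
$$\sum_{\{y,y'\}:\,y\sim y'}\big[\chi(\delta(P\cup\{y\}))-\chi(\delta(P\cup\{y'\}))\big]^2=\frac{2\pi+o(1)}{\log R_0}=\frac{4\pi+o(1)}{\beta w}.$$
This gives $\mathcal E(G)\le(1+o(1))|\Lambda|J$.

### 4.3 Three or more dimensions

Let $G$ be the indicator that some droplet has size greater than $n$. Then $\nu(G)\to0$ by (8). A hop that creates such a droplet merges droplets of size at most $n$, whose total energy is at least $\Gamma$ by Lemma 1(ii). So $\mathcal E(G)\le C|\Lambda|e^{-\beta\Gamma}$.

For the sharp bound, let $d=3$ and $m=n$, and fix $\varphi$ as in (6). On $\mathcal R$, let $G$ be the maximum of $I$ and of the values $\varphi(P\cup\{y\})$ over droplets $P\in\mathcal P$ and free particles $y$ of $\eta$. Put $G=1$ off $\mathcal R$. Again $\nu(G)\to0$.

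Restrict a hop that changes $G$ to the pieces meeting a large fixed ball around the mover. We may assume that the restricted hop has level at most $\Gamma$. By the claim, it involves more than $n$ particles. By Lemma 1(ii), each of its ends lying in $\mathcal R$ has the form $P\cup\{y\}$, with $P\in\mathcal O$ and $y$ free.

Every particle of an element of $\mathcal O$ has at least two bonds, since $e(n)-e(n-1)=\Delta-2U$. So a hop between two such configurations keeps the same particle free, and does not change whether $P\in\mathcal P$. If $P\notin\mathcal P$, then $G=1$ at both ends. Otherwise the hop is an edge of the network, and $|\nabla G|\le|\nabla\varphi|$. Hence
$$\mathcal E(G)\le|\Lambda|e^{-\beta\Gamma}\Big(\sum(\nabla\varphi)^2+o(1)\Big).$$
A diagonal choice of $\varphi$ completes the proof. ∎

## 5. Proof of Proposition B

Throughout this section $K\le Ce^{-\beta\Gamma}$. Let $B(t)=[-t,t]^d\cap\mathbb Z^d$ and $R=\lceil(\beta e^{\beta e(1)})^{1/d}\rceil$. By (1), the torus is much larger than $B(R)$.

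### 5.1 Averaging over the gas

For a configuration $A$ with boundedly many particles, put
$$F(A)=\sum_{\eta\in\mathcal R:\ \operatorname{dist}(\eta,A)\ge2}\nu(\eta)f(\eta\cup A).$$
By (7), the constraint has probability $1-o(1)$, uniformly in $A$. The function $F$ is invariant under lattice symmetries. Also $F(\varnothing)=\alpha$, and $F(A)=1-o(1)$ if $A\notin\mathcal R$.

The first lemma says that the gas does not notice one extra small droplet placed at random.

**Lemma 5.** Let $D$ be $T$ or a lone light particle. Uniformly over $S$ with boundedly many particles, the average of $F(S\cup(D+y))$ over $y\in B(R)$ away from $S$ is $F(S)+o(1)$.

*Proof.* Let $M$ count the $y\in B(R)$ for which $D+y$ is a droplet of $\eta$. Put $M_0=|B(R)|e^{-\beta E(D)}$, so that $M_0\ge\beta$. For every function $\psi$,
$$\nu(M\psi)=e^{-\beta E(D)}\sum_{y\in B(R)}\nu\big[\psi(\eta\cup(D+y));\ D+y\text{ neither overlaps nor bonds with }\eta\big].$$
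Taking $\psi=1$ gives $\nu(M)=(1-o(1))M_0$, while (7) gives $\nu(M(M-1))\le M_0^2$. So $M/M_0\to1$ in $L^2(\nu)$. Now take $\psi(\eta)=f(\eta\cup S)\mathbf 1\{\operatorname{dist}(\eta,S)\ge2\}$. ∎

### 5.2 Counting hops

Let $\Omega$ be the event that $\eta$ has

* at most $\beta^2$ heavy particles in $B(10R)$,
* no droplet of size $n$ or more, and
* at most $k_0$ particles in each cube of side $\beta$.

For a large constant $k_0$ we have $\nu(\Omega)\to1$. The first condition follows from Markov's inequality, since the mean is $O(\beta)$. The second follows from (8), and the third from (7) and a union bound.

A *family* is a collection
$$S_x=A_0\cup(A_1+x_1)\cup\dots\cup(A_k+x_k),\qquad x\in X\subset B(R)^k,\quad0\le k\le2.$$
The *parts* $A_j$ are fixed finite configurations, each containing a heavy particle. The points $0,x_1,\dots,x_k$ are at mutual distance at least $\beta$. For $k=0$ the family has one member.

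Let $Z$ be $V$ or a lone light particle, and put $v_Z=v$ or $\Delta_1$ accordingly. Consider a collection of hops $A\to A'$ of level at most $H$, of either of two kinds:

* one fixed hop in one part of $S_x$, for all $x\in X$;
* the fixed sequences of hops carrying $Z+y$ to its neighbouring translates in the presence of $S_x$, for $x\in X$ and $y\in B(4R)$ away from $S_x$.

We claim that
$$\sum_{A\to A'}\ \sum_{\substack{\eta\in\Omega\\ \operatorname{dist}(\eta,A\cup A')\ge2}}\nu(\eta)\big[f(\eta\cup A)-f(\eta\cup A')\big]^2\le C\beta^6Ke^{\beta H}.\tag{10}$$

To prove this, translate each hop $\eta\cup A\to\eta\cup A'$ by all $|\Lambda|$ vectors. Every translate has the same increment of $f$, and conductance at least $\nu(\eta)e^{-\beta H}$. It remains to see that a given hop on the torus arises at most $C\beta^6$ times. Up to boundedly many choices, the mover locates the part, or the copy of $Z$, that contains it. Each of the at most three other parts is located by one of its heavy particles. There are at most $\beta^2+C$ heavy particles within distance $5R+C$ of the mover. This proves (10).

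For a single fixed hop, the mover locates everything, and we get
$$|F(A)-F(A')|^2\le CKe^{\beta H}+o(1).\tag{11}$$

### 5.3 Transport through the gas

For $u:B(3R)\to\mathbb R$, let $\mathcal D(u)$ be the sum of $(\nabla u)^2$ over the lattice edges of $B(3R)$.

**Lemma 6.** For each family and each $Z$ there are a constant $L_0$ and functions $u_x:B(3R)\to[0,1]$ with the following properties.

(a) $u_x(y)=F(S_x\cup(Z+y))+o(1)$, uniformly in $x$ and in $y$ at distance at least $L_0$ from $S_x$.

(b) $\sum_x\mathcal D(u_x)\le C\beta^6Ke^{\beta H}$, where $H=E(S_x)+v_Z$.

(c) Suppose $Z=V$ is a single particle, and write $u_P$ for the function attached to the one-member family $P\in\mathcal O$. Then, summing over representatives modulo translation,
$$\mathcal D(u_P)\le CKe^{\beta\Gamma},\qquad\sum_P\mathcal D'(u_P)\le(1+o(1))Ke^{\beta\Gamma},$$
where $\mathcal D'$ omits the edges in a suitable fixed ball.

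*Proof.* Fix $\eta\in\Omega$ at distance at least 2 from $S_x$. Around every particle of $\eta\cup S_x$ place a cube of fixed radius. Choose the radius so that, for neighbours $y,y'$ outside the cubes, the hops from $Z+y$ to $Z+y'$ stay at distance at least 2 from $\eta\cup S_x$.

As in bootstrap percolation, repeatedly replace two boxes within distance 3 by their bounding box. A box made from $j$ particles has diameter at most $Cj$. Each cube of side $\beta$ contains at most a constant number $k_1$ of particles of $\eta\cup S_x$. Hence no box is ever made from more than $k_1$ particles: the first such box would be made from at most $2k_1$, and would fit in one of these cubes.

The final boxes therefore have diameter less than $L_0-2$, for a constant $L_0$. Each is surrounded by a connected layer of sites that belong to no box.

Outside the boxes, put $\tilde u(y)=f(\eta\cup S_x\cup(Z+y))$. Inside a box, use the value at one site of its surrounding layer. Call an edge *clear* if both its endpoints lie outside the boxes. Then $\mathcal D(\tilde u)$ is at most $C$ times the energy of $\tilde u$ on the clear edges of $B(4R)$.

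Let $u_x=\sum_\eta\nu(\eta)\tilde u$, summed over the backgrounds just considered. A given site or edge far from $S_x$ meets a box with probability $o(1)$, which proves (a). Jensen's inequality and (10) prove (b).

In (c), a clear edge corresponds to one hop, of conductance exactly $\nu(\eta)e^{-\beta\Gamma}$. In that hop $P$ is the only droplet of size $n$. So no hop on the torus is counted twice, and
$$\sum_P\sum_{\text{edges}}\nu\big[(\nabla\tilde u)^2;\ \text{the edge is clear}\big]\le Ke^{\beta\Gamma}.$$
It follows that $\nu[\mathcal D(\tilde u)]\le CKe^{\beta\Gamma}$, which gives the first bound. For the second, split $\nabla u_P$ according to whether the edge is clear. Outside a fixed ball, an edge fails to be clear with probability $o(1)$. By Cauchy–Schwarz, that part has squared $\ell^2$ norm $o(1)\cdot Ke^{\beta\Gamma}$. ∎

We say that a family *affords* level $H$ if $\beta^8Ke^{\beta H}\le C|X|$. We write $S_x\approx S'_x$ if the average of $|F(S_x)-F(S'_x)|$ over $X$ tends to zero.

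**Lemma 7.** (i) Suppose the family affords $E(S_x)+v_Z$, and that $k\le1$ if $Z=V$. Then
$$\frac1{|X|}\sum_{x\in X}\ \sup_y\big|F(S_x\cup(Z+y))-F(S_x)\big|\to0,$$
where $y\in B(3R)$ is at distance at least $L_0$ from $S_x$.

(ii) Suppose a fixed path acting on one part turns $S_x$ into $S'_x$. If the family affords the level of this path, including the energy of the other parts, then $S_x\approx S_x'$.

*Proof.* Effective resistances in $B(3R)$ are $O(\log R)=O(\beta)$, so $(\max u-\min u)^2\le C\beta\,\mathcal D(u)$. By Lemma 6, the oscillation of $F(S_x\cup(Z+y))$ in $y$ tends to zero on average over $x$. If $Z$ is light, or in Model I, Lemma 5 now gives (i).

For a hop, (ii) follows from (10). For a light step, first move the exposed particle to distance $L_0$ by a fixed sequence of hops, and then apply (i).

It remains to prove (i) for $Z=V$ in Model II. Treat $V+y$ as a further part, with $y\in B(R)$. The enlarged family has at least $e^{\beta e(1)}|X|$ members, so it affords $E(S_x)+v+e(1)$. Since $\Delta_1<e(1)$, Lemma 3(i) and (ii) above give $S_x\cup(V+y)\approx S_x\cup(T+y)$. Apply Lemma 5 with $D=T$. ∎

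### 5.4 Away from the barrier

A one-member family affords every level below $\Gamma$. Lemma 5 and translation invariance give $F(Q_1)=\alpha+o(1)$. For $k\ne n$ we have $e(k)+v<\Gamma$, so Lemmas 3(ii) and 7 give $Q_{k+1}\approx Q_k$. Since $Q_{m+1}\notin\mathcal R$,
$$F(Q_k)=\alpha+o(1)\quad(k\le n),\qquad F(Q_{n+1})=1-o(1).\tag{12}$$
If $K\le\beta^{-8}e^{-\beta\Gamma}$, level $\Gamma$ is afforded too. Then $Q_{n+1}\approx Q_n$, which proves Proposition B(i).

From now on $V$ is a single particle. Let $P$ range over representatives of $\mathcal P$ in the sharp cases, and let $P=Q_n$ otherwise. For $P=Q_n$, Lemma 3 supplies the paths of Lemma 4(ii) and (iii).

### 5.5 The barrier for $d\ge3$

We have $F(P)=\alpha+o(1)$. For $P=Q_n$ this is (12). In the sharp case, use Lemmas 4(ii) and 7, and then remove the quasi-square one site at a time, in the reverse of the planar order. Each of these steps has level $e(k)+v$ for some $k<n$, and we end at a copy of $Q_p$.

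By Lemmas 5 and 6(a), the mean $\bar u_P$ of $u_P$ over $B(R)$ is therefore $\alpha+o(1)$. The Sobolev–Poincaré inequality on a cube, whose constant does not depend on the side length, gives
$$\|u_P-\bar u_P\|^2_{\ell^{2d/(d-2)}(B(R))}\le C\,\mathcal D(u_P)\le CKe^{\beta\Gamma}.\tag{13}$$
Fix a distant $y$ such that $Q_n\cup\{y\}$ is joined to $Q_{n+1}$ by hops of level at most $\Gamma$. Combining (11), (12) and (13) gives $(1-\alpha)^2\le CKe^{\beta\Gamma}+o(1)$, as required.

Now let $d=3$ and $m=n$. From any sequence $\beta\to\infty$, extract a subsequence along which $\alpha$, $Ke^{\beta\Gamma}$ and the values of $F$ at all vertices of the network converge. Call the limits $\alpha_\infty$, $K_\infty$ and $\Phi$. Then $\Phi=1$ on the boundary, and $\Phi\to\alpha_\infty$ at infinity by (13).

Take finitely many edges of the network, and perform them in backgrounds of $\Omega$ that leave a large fixed ball empty. All the resulting hops and their translates are distinct. Jensen's inequality gives $\sum(\nabla\Phi)^2\le K_\infty$ over these edges, and hence over the whole network.

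We may assume $\alpha_\infty<1$. For small $\gamma>0$, the function $(\Phi-\alpha_\infty-\gamma)_+/(1-\alpha_\infty-\gamma)$ is admissible in (6). Letting $\gamma\to0$ gives $K_\infty\ge\kappa(1-\alpha_\infty)^2$.

### 5.6 The barrier for $d=2$

Here $Ke^{\beta\Gamma}=O(1/\beta)$. By (11), a fixed hop of level $\Gamma$ changes $F$ by $o(1)$. Lemmas 4(iii) and 7, with (12), give $u_P(y)=1-o(1)$ at a fixed distant site $y$. Since $\mathcal D(u_P)=O(1/\beta)$,
$$u_P=1-o(1)\quad\text{on every fixed ball}.\tag{14}$$

The key point is that $u_P$ has already fallen to $\alpha$ at distance $R_1=\beta^4e^{\beta w/2}$, which is much smaller than $R$. Let $X=\{y:R_1\le|y|\le2R_1\}$. Families indexed by $X$ afford level $\Gamma+w$. With $Q$ and a fixed distant site $z$ from Lemma 4(ii), we claim that
$$P\cup(V+y)\approx P\cup(T+y)\approx Q\cup\{z\}\cup(T+y)\approx Q\cup(T+y)\approx Q\cup(V+y)\approx Q .$$
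All five steps are applications of Lemma 7.

* The first and fourth are identities in Model I. In Model II they have level at most $\Gamma+\Delta_1$, by Lemma 3(i).
* The second and third have level at most $e(n-1)+v+e(1)=\Gamma+w$, by Lemmas 4(ii) and 1(i).
* The fifth uses the one-member family $Q$, at level $e(n-1)+v<\Gamma$.

By (12), $F(Q)=\alpha+o(1)$. So there is an integer $t\in[R_1,2R_1]$ such that the mean of $|u_P-\alpha|$ over the boundary of $B(t)$ is $o(1)$.

Let $\theta$ be the unit current from the origin in $\mathbb Z^2$, which is one quarter of the gradient of the potential kernel. The standard expansion of that kernel gives $|\theta|\le C/r$ at distance $r$, and
$$\sum_{\text{edges of }B(t)}\theta^2=\frac{\log t}{2\pi}+O(1)=(1+o(1))\frac{\beta w}{4\pi}.$$
Sum by parts over the edges that meet the interior of $B(t)$. By (14) and the choice of $t$,
$$\sum\theta(y,y')\big(u_P(y)-u_P(y')\big)=1-\alpha+o(1),$$
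and the edges in a fixed ball contribute $o(1)$. Cauchy–Schwarz gives
$$\mathcal D'(u_P)\ge\frac{4\pi}{\beta w}\big((1-\alpha)^2-o(1)\big).$$
Summing over $P$ and applying Lemma 6(c) proves Proposition B(ii). ∎

## 6. Proof of Theorem 3

The measure $\nu$ is a hard-core gas of droplets of bounded diameter, with activities $e^{-\beta E(D)}\to0$. For large $\beta$, Dobrushin's condition holds [7, Chapter 8]. So there is a unique version on $\mathbb Z^d$, and the influence of boundary conditions decays exponentially, uniformly in $\beta$.

Let $L$ be the side of $\Lambda_0$. Put $t_\beta=\beta^9e^{\beta\Gamma}/|\Lambda_0|$ and $D=\lceil\sqrt{t_\beta L}\rceil$. Since $\Gamma-\Theta<\Theta/d$, both $D/t_\beta$ and $L/D$ are exponentially large.

Place $\Lambda_0$ in a torus $\Lambda$ of side $L+6D$, so that $|\Lambda|\sim|\Lambda_0|$. This torus satisfies (1), because $\Gamma>2e(1)$. We can couple the initial states on $\Lambda$ and $\mathbb Z^d$ to agree within distance $2D$ of $\Lambda_0$, except with probability $C|\Lambda|e^{-cD}$.

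Run both dynamics with the same Poisson clocks. The rates are bounded by one and have finite range. So a discrepancy travels distance $D$ by time $t_\beta$ with probability at most $C|\Lambda|(Ct_\beta/D)^{cD}=o(1)$.

By Theorems 1 and 2, the torus has $\tau\le t_\beta$ with probability $1-o(1)$. By translation invariance, the location of the hop at time $\tau$ is uniform. With probability $1-o(1)$ it therefore lies in $\Lambda_0$, at distance more than $3D$ from its boundary. Under the coupling we then have $\tau(\Lambda_0)=\tau$, which transfers all the limit statements.

The same argument shows that, with probability $1-o(1)$, the time $\tau(\Lambda_0)$ is determined by the clocks and initial state in the part of $\Lambda_0$ at distance more than $D$ from its boundary. For disjoint cubes these data are asymptotically independent. ∎
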